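\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\na{\nabla}
\def\p{\partial}
\def\la{\lambda}
\def\no{\noindent}
\def\endproof{\hphantom{MM}\hfill\llap{$\square$}\goodbreak}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Critical norm blow-up for the Keller--Segel system in dimensions $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(u,v)$ solve the parabolic-elliptic or the fully parabolic Keller--Segel system in $\R^n$ or in a smooth bounded domain, $n\ge3$. We prove that if $u$ stays bounded in $L^{n/2}$, or merely in a critical Besov space $B^{-2+n/p}_{p,q}$ with $n/2<p<\infty$ and $q<\infty$, then the solution is global and bounded. No smallness or symmetry is assumed, and the statement fails for $q=\infty$. At a finite blow-up time, these norms grow at least like a power of $|\log(T-t)|$ along a sequence of times. The proof rests on a new regularity criterion in terms of the mass of one ball.
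\end{abstract}

\section{Introduction}

We study the Keller--Segel system
\begin{equation}\label{KS}
(KS)\left\{\begin{array}{l}
\p_tu=\Delta u-\na\cdot(u\na v),\\
\tau\p_tv=\Delta v-\alpha v+u,\\
\p_\nu u=\p_\nu v=0\ \text{ on }\p\Om,\qquad (u,\tau v)|_{t=0}=(u_0,\tau v_0),
\end{array}\right.
\end{equation}
where $u$ is a cell density and $v$ is the concentration of an attractant. Throughout, $n\ge3$, and $\Om$ is $\R^n$ or a bounded domain with $C^\infty$ boundary. The constants $\tau,\alpha$ are nonnegative, with $\tau+\alpha>0$ if $\Om$ is bounded. We take $0\le u_0\in L^1\cap L^\infty$, $u_0\not\equiv0$, and $v_0\in W^{1,\infty}$, with $v_0=0$ if $\tau=0$.

By a solution we mean the maximal mild solution, defined on $[0,T)$. It is smooth on $\overline\Om\times(0,T)$, where $u>0$, and $\int u\,dx$ is conserved. The density is bounded on $[0,T']$ for $T'<T$, and it is unbounded on $[0,T)$ if $T<\infty$.

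For $\Om=\R^n$ and $\alpha=0$, the system is preserved by
\begin{equation}\label{scaling}
u\mapsto r^2u(rx,r^2t),\qquad v\mapsto v(rx,r^2t).
\end{equation}
Thus $L^{n/2}$ is critical. So are the Besov spaces $X_{p,q}=B^{-2+n/p}_{p,q}$, $n/2<p<\infty$, which we define through the (Neumann) heat flow:
\[
\|f\|_{X_{p,q}}=\big\|\,s^{1-\frac n{2p}}\|e^{s\Delta}f\|_{L^p(\Om)}\big\|_{L^q((0,1),\frac{ds}s)}.
\]
Real interpolation gives $L^{n/2,q}\hookrightarrow X_{p,q}$ for the Lorentz spaces, $1\le q\le\infty$. In particular $L^{n/2}\hookrightarrow X_{p,n/2}$. Small data in critical spaces give global solutions \cite{CPZ,Cao1,Iw}, while finite time blow-up occurs with arbitrarily small mass \cite{Nagai,Win}. This paper deals with the following question.\medskip

{\bf Can a solution of (KS) blow up while its critical norm stays bounded?}\medskip

In the plane it can, since the critical norm is the mass. For $n\ge3$, the standard extension criterion requires a bound in $L^m$ for some $m>n/2$; see Bellomo--Bellouquid--Tao--Winkler \cite[Lemma 3.2]{BBTW}. Cao \cite{Cao2} reached the exponent $n/2$ under the additional assumption that $u^{n/2}(t)$ is equi-integrable, which excludes concentration of the critical norm. In the parabolic-elliptic case, Souplet--Winkler \cite{SW} proved that a class of radially decreasing solutions has a final profile comparable to $|x|^{-2}$, so that their $L^{n/2}$ norm blows up. To our knowledge the general question has remained open.

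For the Navier--Stokes equations, the corresponding problem was solved in $L^3$ by Escauriaza--Seregin--\v Sver\'ak \cite{ESS}, and in Besov spaces by Gallagher--Koch--Planchon \cite{GKP}, whose result was extended by Wang--Zhang \cite{WZ}. Tao \cite{Tao} obtained a triple logarithmic rate in $L^3$. For the supercritical semilinear heat equation, see Miura--Takahashi \cite{MT}.

We show that the answer is negative. Our estimates are stated, for $0<t_0<T$, under the bound
\begin{equation}\label{hyp}
2+\|u_0\|_{L^1}+\|v_0\|_{L^\infty}+\sup_{0\le t\le t_0}\|u(t)\|_{X_{p,\infty}}\le M.
\end{equation}
Unless stated otherwise, the positive constants $C,c,K$ depend only on $n,p,\Om,\tau,\alpha$.

\begin{Theorem}\label{thm:main}
Let $(u,v)$ be a solution of \eqref{KS}, and let $n/2<p<\infty$, $1\le q<\infty$. If
\[
\sup_{0\le t<T}\|u(t)\|_{X_{p,q}}<\infty,
\]
then $T=\infty$ and $u\in L^\infty(\Om\times(0,\infty))$. More precisely, \eqref{hyp} implies
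\begin{equation}\label{apriori}
\|u(t_0)\|_{L^\infty}\le M^K\max\{1,t_0^{-1}\}\exp\big(M^{Kq}\|u(t_0)\|_{X_{p,q}}^q\big),
\end{equation}
and every solution with $T<\infty$ satisfies
\begin{equation}\label{rate}
\liminf_{t\to T}\ |\log(T-t)|^{-c/q}\sup_{0\le s\le t}\|u(s)\|_{X_{p,q}}>0.
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem}
The theorem covers $L^{n/2}$ and all $L^{n/2,q}$ with $q<\infty$. It is false for $q=\infty$. Indeed, for $\Om=\R^n$ and $\tau=\alpha=0$, radially decreasing blow-up solutions of finite mass satisfy $u\le C|x|^{-2}$ by \cite{SW}. Those of type I satisfy $u\le C(T-t+|x|^2)^{-1}$, so their $X_{p,q}$ norm is $O(|\log(T-t)|^{1/q})$. Hence \eqref{rate} is optimal up to the value of $c$. We obtain divergence along all times, with the sharp value $c=1$, only when the $X_{p,\infty}$ norm stays bounded (Theorem \ref{thm:weak}).
\end{Remark}

The plan comes from Wang--Zhang \cite{WZ}. Their key observation is that under a large critical bound, smallness of one component in a norm as weak as $L^1$, at one scale, forces regularity, because the system reduces to a simpler one whose solutions are regular (see also \cite{KRZ}). Here that component is $u$, and the reduced equation is the heat equation.

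For $z_0=(x_0,t_0)$ with $x_0\in\overline\Om$, let $B_r(x_0)=\{x\in\Om:|x-x_0|<r\}$, $Q_r(z_0)=B_r(x_0)\times[t_0-r^2,t_0]$, and
\[
A(r,z_0)=r^{2-n}\sup_{t_0-r^2\le t\le t_0}\int_{B_r(x_0)}u(x,t)\,dx .
\]
Put $\rho_0(t_0)=\min\{r_\Om,\frac12\sqrt{t_0}\}$, where $r_\Om>0$ is fixed in Section 2.

\begin{Theorem}\label{thm:eps}
Assume \eqref{hyp}, and let $0<R\le\rho_0(t_0)$. If
\[
A(R,z_0)\le M^{-K},
\]
then $u(z_0)\le M^KR^{-2}$.
\end{Theorem}

With a larger $K$, one time slice is enough.

\begin{Theorem}\label{thm:eps2}
Assume \eqref{hyp}, and let $0<R\le\rho_0(t_0)$. If
\[
R^{2-n}\int_{B_R(x_0)}u(x,t_*)\,dx\le M^{-K}\quad\text{for some }t_*\in[t_0-M^{-K}R^2,t_0],
\]
then $u(z_0)\le M^KR^{-2}$.
\end{Theorem}

The difficulty is that a small mass $\la^{n-2}$ may sit in clusters of diameter $\la$, on which the nonlinearity is not small. We show that such clusters cannot last. By a local free energy inequality, they are nearly stationary at most times. A Pohozaev identity, with a vector field that dilates all clusters at once, then bounds the mean depth of their potential wells independently of $M$. Wells of bounded depth cannot hold the mass (see the Appendix). This replaces the compactness argument of \cite{WZ} and gives constants polynomial in $M$. Theorem \ref{thm:eps2} takes the place of backward uniqueness.

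Localized free energies and Neumann cut-off functions come from the planar theory of Nagai, Senba and Suzuki \cite{NSS,SS}. Testing with a backward heat kernel follows \cite{CKN}. The final summation over scales is as in Tao \cite{Tao} and Barker--Prange \cite{BP}.

\section{Classical facts on the heat kernel}

Let $H(s,x,y)$ be the kernel of $e^{s\Delta}$. It is symmetric, nonnegative and preserves mass. The following bounds are explicit on $\R^n$. For bounded domains, see \cite{EI} for \eqref{H1} and \cite{CK} for \eqref{H2}; \eqref{H3} follows from the spectral gap.

\begin{Proposition}
For $x,y\in\overline\Om$,
\begin{align}
|\na_x^kH(s,x,y)|&\le Cs^{-\frac{n+k}2}e^{-c|x-y|^2/s}&&(0<s\le1,\ k=0,1,2),\label{H1}\\
H(s,x,y)&\ge cs^{-\frac n2}&&(|x-y|^2\le s\le1),\label{H2}\\
\|\na e^{s\Delta}f\|_{L^\infty}&\le Cs^{-\frac32}\|f\|_{L^1}&&(s\ge1).\label{H3}
\end{align}
\end{Proposition}

Let $G_s(x)=s^{-n/2}e^{-|x|/\sqrt s}$. For $0<s\le1$ and $f\ge0$,
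\begin{gather}
H+(|x-y|+\sqrt s)|\na_xH|\le CG_s(x-y),\label{G1}\\
G_s*f(x)\le e\,G_s*f(x')\quad\text{if }|x-x'|\le\sqrt s.\label{G2}
\end{gather}
We extend $u$ by zero outside $\Om$ and for $t<0$. Then
\begin{equation}\label{rep}
v(t)=\int_0^\infty e^{-\alpha s}e^{s\Delta}u(t-\tau s)\,ds+e^{\frac t\tau(\Delta-\alpha)}v_0,
\end{equation}
where the last term is absent if $\tau=0$. With the flux $j=u\na v-\na u$, we have $\p_tu=-\na\cdot j$ and $j\cdot\nu=0$. If $\phi$ is smooth, has bounded support and $\p_\nu\phi=0$, then
\begin{equation}\label{weak}
\frac d{dt}\int u\phi=\int u\,(\p_t\phi+\Delta\phi+\na v\cdot\na\phi).
\end{equation}

We have $|B_r(x_0)|\ge cr^n$ for $x_0\in\overline\Om$ and $r\le1$. Fix $r_\Om\in(0,\frac12]$ so that the following hold for $r\le r_\Om$.
\begin{enumerate}
\item[(D1)] There is a bi-Lipschitz $C^2$ change of variables $y=\Psi(x)$ on $\{|x|<1\}$ in which $r^{-1}(\Om-x_0)$ is given by $y_n>0$. The quantities $|D\Psi|$, $|(D\Psi)^{-1}|$, $|D^2\Psi|$ are at most $C$. (Away from the boundary, take $\Psi(x)=x+e_n$.)
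\item[(D2)] There is a smooth $0\le\eta\le1$, equal to $1$ on $Q_{r/2}(z_0)$ and to $0$ for $|x-x_0|\ge r$ or $t\le t_0-r^2$, with $\p_\nu\eta=0$ and $r|\na\eta|+r^2|\na^2\eta|+r^2|\p_t\eta|\le C$. We call it a Neumann cut-off of $Q_r(z_0)$.
\end{enumerate}
For (D2), compose an ordinary cut-off with $x\mapsto x-\vartheta(10d/r)\,d\,\na d$. Here $d$ is the distance to $\p\Om$, and $\vartheta$ is a cut-off equal to $1$ near $0$ and to $0$ on $[1,\infty)$.

By \emph{rescaling $Q_r(z_0)$ to $Q_1$}, with $r\le\rho_0(t_0)$, we mean translating $z_0$ to the origin and applying \eqref{scaling}. We keep the names $u,v,\Om,\alpha$. This leaves $\tau$ unchanged and does not increase $\alpha$. The bounds \eqref{H1}, \eqref{H2} and \eqref{G1} keep their constants.

We also recall an iteration lemma \cite[Lemma 6.1]{Giu}.

\begin{Lemma}\label{lem:iter}
Let $h\ge0$ be bounded on $[\frac34,1]$. If $h(\rho_1)\le\frac12h(\rho_2)+Z(\rho_2-\rho_1)^{-5}$ whenever $\frac34\le\rho_1<\rho_2\le1$, then $h(\frac34)\le CZ$.
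\end{Lemma}

\section{Besov bound and estimates of the potential}

In this section we assume \eqref{hyp}. The first two lemmas are invariant under rescaling.

\begin{Lemma}\label{lem:besov}
For $t\le t_0$, $0<s\le1$, $p\le m\le\infty$, $x\in\R^n$ and $\rho>0$,
\[
\|G_s*u(t)\|_{L^m(\R^n)}\le CMs^{-1+\frac n{2m}},\qquad \int_{|y-x|<\rho}u(y,t)\,dy\le C_0M\rho^{n-2}.
\]
\end{Lemma}

\no{\bf Proof.} By \eqref{H2}, $\int_\Om G_s(x-z)H(s,z,y)dz\ge cG_s(x-y)$ for $y\in\Om$. Hence $G_s*u\le CG_s*(1_\Om e^{s\Delta}u)$, and Young's inequality gives the first bound. The second follows from the case $m=\infty$ if $\rho\le1$, and from conservation of mass if $\rho>1$.\endproof

\begin{Lemma}\label{lem:far}
Let $0<r\le R\le\rho_0(t_0)$. On $\Om\times[t_0-R^2,t_0]$,
\begin{equation}\label{far1}
\Big|\na v(t)-\int_0^{R^2}e^{-\alpha s}\na e^{s\Delta}u(t-\tau s)\,ds\Big|\le\frac{CM}R.
\end{equation}
If $0\le\chi\le1$ and $\chi=1$ on $Q_r(z_0)$, then on $Q_{r/2}(z_0)$,
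\begin{equation}\label{far2}
\Big|\na v(t)-\int_0^{r^2}e^{-\alpha s}\na e^{s\Delta}(\chi u)(t-\tau s)\,ds\Big|\le\frac Cr\sup_{r\le\rho\le R}A(\rho,z_0)+\frac{CM}R.
\end{equation}
\end{Lemma}

\no{\bf Proof.} Lemma \ref{lem:besov}, \eqref{G1} and \eqref{H3} give $\|\na e^{s\Delta}u\|_{L^\infty}\le CMs^{-3/2}$ for all $s>0$. Since $t\ge3R^2$, the gradient of the last term in \eqref{rep} is at most $CM/R$. This proves \eqref{far1}.

The integrals in \eqref{far1} and \eqref{far2} differ only through pairs $(y,s)$ with $s\ge r^2$ or $(y,t-\tau s)\notin Q_r(z_0)$. For $(x,t)\in Q_{r/2}(z_0)$, these pairs satisfy $\varrho:=|x-y|+\sqrt s\ge cr$, and $|\na_xH|\le C\varrho^{-n-1}$. If $2^kcr\le\varrho<2^{k+1}cr$, then $(y,t-\tau s)\in Q_{r_k}(z_0)$ with $r_k=C2^kr\ge r$. This region contributes at most $CA(r_k,z_0)/r_k$. Sum over $k\ge0$, using $A\le C_0M$ when $r_k>R$.\endproof
\medskip

We fix the exponents
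\[
\bar p=\max\{p,n\},\qquad\gamma=\frac{n-2}{2\bar p-2}<\frac12,\qquad\sigma=\frac\gamma{2n+4}<\frac1{4n},\qquad\beta=\frac\sigma{2n}.
\]
Now rescale some $Q_r(z_0)$ to $Q_1$. For $0<\kappa\le1$, put $Q^\kappa_\rho=B_\rho\times[-\kappa^2\rho^2,0]$, and define $a,\la\in(0,1]$ and $\mathcal N$ by
\begin{equation}\label{norm}
\sup_{-\kappa^2\le t\le0}\int_{B_1}u\,dx=C_0Ma,\qquad a=\la^{n-2},\qquad\mathcal N=M^3a^{1-\beta}.
\end{equation}
Note that $\mathcal N\le M^3a\la^{-\sigma/2}$. We shall majorize potentials by
\[
P(x,t)=M+\int_0^1G_s*u(t-\tau s)(x)\,ds.
\]

\begin{Lemma}\label{lem:P}
For $-\kappa^2\le t\le0$, we have $\int_{B_1}uP^2dx\le C\mathcal N$.
\end{Lemma}

\no{\bf Proof.} Let $m=\max\{p,2/\beta\}$ and $P_s=G_s*u(t-\tau s)$. By \eqref{G2}, $P_s(x)^m$ is at most $C$ times the mean of $P_s^m$ over $\{|y-x|<\sqrt s\}$. Fubini's theorem and Lemma \ref{lem:besov} give
\[
\int u(t)P_s^m\,dx\le CMs^{-1}\|P_s\|_{L^m}^m\le CM^{m+1}s^{-m+\frac{n-2}2}.
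\]
The $m$-th root of the right side is integrable over $s\in(0,1)$. By Minkowski's inequality, $\int_{B_1}uP^m\le CM^{m+1}$. H\"older's inequality yields $\int_{B_1}uP^2\le CM^3a^{1-2/m}$.\endproof
\medskip

Let $0\le\chi\le1$ be smooth on $\R^n\times(-\infty,0]$, and zero for $|x|\ge1$ or $t\le-\kappa^2$. The associated \emph{local potential} is
\begin{equation}\label{w}
w(t)=\int_0^\infty e^{-s}e^{s\Delta}(\chi u)(t-\tau s)\,ds.
\end{equation}
It is smooth, vanishes for $t\le-\kappa^2$, decays exponentially with its derivatives if $\Om=\R^n$, and satisfies
\begin{equation}\label{weq}
\tau\p_tw=\Delta w-w+\chi u,\qquad\p_\nu w=0,\qquad0\le w\le CP.
\end{equation}
The next lemma locates most of its energy in a small set.

\begin{Lemma}\label{lem:w}
For each $t\le0$,
\begin{equation}\label{w1}
\int w^2\le CM^2a\la,\qquad\int|\na w|^2\le CM^2a,
\end{equation}
\begin{equation}\label{w2}
\Big\|\na w(t)-\int_0^{1/4}e^{-\alpha s}\na e^{s\Delta}(\chi u)(t-\tau s)\,ds\Big\|_{L^\infty}\le CM\la^{\frac12}.
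\end{equation}
Moreover, there is a finite union $E=E(t)$ of open balls, whose radii have sum at most $C\la^{1/2}$, such that
\begin{equation}\label{w3}
\int_{\Om\setminus E}|\na w|^2\le CM^2a\la^\sigma.
\end{equation}
\end{Lemma}

\no{\bf Proof.} Write $g=(\chi u)(t-\tau s)$ and $\ell=\sqrt s$. For $s\le1$,
\[
\|G_s*g\|_{L^1}\le CMa,\quad\|G_s*g\|_{L^{\bar p}}\le CM\ell^{\frac n{\bar p}-2},\quad\|G_s*g\|_{L^\infty}\le CM\ell^{-2}\min\{1,\la/\ell\},
\]
where the last bound uses $n-2\ge1$. Interpolating the first bound with each of the others, we get
\begin{equation}\label{L2}
\|G_s*g\|_{L^2}\le CMa^{\frac12}\ell^{-1}\min\big\{(\ell/\la)^\gamma,(\la/\ell)^{\frac12}\big\}.
\end{equation}
For $s\ge1$, the norm of $e^{s\Delta}g=e^\Delta e^{(s-1)\Delta}g$ in $H^1\cap W^{1,\infty}$ is at most $CMa$. Since $a\le\la$, integration in $s$ and \eqref{G1} give \eqref{w1}. The $L^\infty$ bounds give \eqref{w2}, because $|e^{-s}-e^{-\alpha s}1_{s\le1/4}|\le Cse^{-s}$.

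Let $\delta=\la^{1/(2n+4)}$. By \eqref{L2}, the values $s\notin[(\delta\la)^2,(\la/\delta)^2]$ contribute at most $CMa^{1/2}\delta^\gamma$ to $\|\na w\|_{L^2}$. The rest of $\na w$ is bounded pointwise by $C\Gamma$, where
\[
\Gamma=\int_{(\delta\la)^2}^{(\la/\delta)^2}s^{-\frac12}G_s*g\,ds,\qquad\|\Gamma\|_{L^1(\R^n)}\le CMa\la/\delta.
\]
Put $E'=\{\Gamma>M\delta^2/\la\}$. Then $\int_{\R^n\setminus E'}\Gamma^2\le CM^2a\delta$. Since $\delta^\gamma=\la^\sigma$, \eqref{w3} holds for every $E\supset E'$.

By \eqref{G2}, $\Gamma\ge M\delta^2/(e\la)$ within distance $\delta\la$ of $E'$. So if $E'$ contains $N$ points at mutual distance at least $\delta\la$, then
\[
N(\delta\la)^nM\delta^2/\la\le CM\la^{n-1}/\delta,\qquad\text{that is,}\qquad N\le C\delta^{-n-3}.
\]
The balls of radius $\delta\la$ around a maximal such family cover $E'$, and $N\delta\la\le C\la^{1/2}$.\endproof

\section{Blow-up of the critical norms}

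Here we deduce Theorem \ref{thm:main} from Theorem \ref{thm:eps2}, whose constant is denoted by $K$.\medskip

\no{\bf Proof of Theorem \ref{thm:main}.}\medskip

{\bf Step 1.} Concentration at all scales\smallskip

Assume \eqref{hyp}, fix $x_0\in\overline\Om$, and let $U=u(x_0,t_0)$. By Theorem \ref{thm:eps2},
\[
R^{2-n}\int_{B_R(x_0)}u(x,t_0)\,dx>M^{-K}\qquad\text{whenever }M^K/U<R^2\le\rho_0(t_0)^2.
\]
On the other hand, using \eqref{H2} for $x,y\in B_R(x_0)$, we find
\begin{equation}\label{lower}
s^{1-\frac n{2p}}\|e^{s\Delta}u(t)\|_{L^p(B_R(x_0))}\ge cR^{2-n}\int_{B_R(x_0)}u(x,t)\,dx,\qquad s=4R^2.
\end{equation}
Integration of the $q$-th power against $ds/s$ gives
\[
\|u(t_0)\|_{X_{p,q}}^q\ge(cM^{-K})^q\log\frac{\rho_0(t_0)^2U}{M^K}.
\]
Since $M\ge2$, this is \eqref{apriori} with a larger $K$.\medskip

{\bf Step 2.} Global boundedness\smallskip

As $\|e^{s\Delta}f\|_{L^p}$ is nonincreasing in $s$, we have $\|f\|_{X_{p,\infty}}\le C\|f\|_{X_{p,q}}$. So a uniform bound in $X_{p,q}$ gives \eqref{hyp} with one $M$ for all $t_0<T$. Then \eqref{apriori} bounds $u$ uniformly away from $t=0$, and $u$ is bounded near $t=0$ in any case. Hence $T=\infty$ and $u$ is bounded.\medskip

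{\bf Step 3.} The rate\smallskip

Let $T<\infty$. In this step, multiplicative constants may also depend on the data, $T$ and $q$. Put $U(t)=1+\sup_{s\le t}\|u(s)\|_{L^\infty}$, which is continuous and unbounded on $(0,T)$. By conservation of mass, \eqref{hyp} holds up to time $t$ with $M=CU(t)$. So \eqref{far1} gives $\|\na v(t)\|_{L^\infty}\le CU(t)$ for $t\ge T/2$. For $t<t'<T$ close to $T$, Duhamel's formula and \eqref{H1} yield
\[
U(t')\le U(t)+C\sqrt{t'-t}\ U(t')^2.
\]
Choosing $t'$ with $U(t')=2U(t)$, we get $U(t)\ge c(T-t)^{-1/2}$. By Step 1,
\[
\log U(t)\le C\Big(1+\sup_{s\le t}\|u(s)\|_{X_{p,q}}\Big)^{(K+1)q},
\]
and \eqref{rate} follows.\endproof

\section{New regularity criteria}

We first prove Theorems \ref{thm:eps} and \ref{thm:eps2}, using Proposition \ref{prop:dep} from the Appendix. We then describe singularities in the case $q=\infty$.

\subsection{Regularity criteria in terms of the mass}

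We begin with a bound for the dissipation of free energy. Fix a smooth $0\le\chi_0\le1$ on $\R^n\times(-\infty,0]$, equal to $1$ where $\max\{|x|,\sqrt{-t}\}\le\frac12$ and to $0$ where $\max\{|x|,\sqrt{-t}\}\ge\frac58$.

\begin{Lemma}\label{lem:free}
Assume \eqref{hyp}. In the rescaled setting \eqref{norm},
\begin{equation}\label{D}
\iint_{Q^\kappa_{3/4}}\frac{|j|^2}u\le C\kappa^{-1}\mathcal N.
\end{equation}
If $\kappa=1$ and $w$ is the local potential of $\chi_0$, then
\begin{equation}\label{J}
\int_{-1/4}^0J(t)\,dt\le C\mathcal N,\quad\text{where}\quad J=\int_{B_{1/2}}\Big(u+|u\na w-\na u|+\tau|\p_tw|^2+|\na w|^2\Big).
\end{equation}
\end{Lemma}

\no{\bf Proof.} Let $\frac12\le\rho_1<\rho_2\le1$, $\rho'=(\rho_1+\rho_2)/2$, $\Lambda=(\rho_2-\rho_1)^{-1}$, and $D(\rho)=\iint_{Q^\kappa_\rho}|j|^2/u$. Take $\chi$ equal to $1$ on $Q^\kappa_{\rho_1}$ and to $0$ for $|x|\ge\rho'$ or $t\le-\kappa^2\rho'^2$, with $|\na\chi|+\kappa^2|\p_t\chi|\le C\Lambda$. Let $w$ be its local potential.\medskip

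{\bf Step 1.} Free energy identity\smallskip

For $s\le1$,
\[
|e^{-\alpha s}\chi(x,t)-e^{-s}\chi(y,t-\tau s)|\le C\Lambda\kappa^{-1}(|x-y|+\sqrt s).
\]
Hence \eqref{far1} with $R=1$, \eqref{w} and \eqref{G1} show that
\begin{equation}\label{comm}
b:=\chi\na v-\na w\quad\text{satisfies}\quad|b|\le C\Lambda\kappa^{-1}P\quad\text{on }Q^\kappa_1.
\end{equation}
Define
\[
\mathcal F(t)=\int_\Om\Big(\chi^2u(\log u-1)-\chi uw+\tfrac12|\na w|^2+\tfrac12w^2\Big).
\]
Using \eqref{weq}, $\p_tu=-\na\cdot j$ and $\na\log u=\na v-j/u$, we compute
\begin{align*}
\mathcal F'+\int\chi^2\frac{|j|^2}u+\tau\int|\p_tw|^2
={}&\int j\cdot\big(\chi b+(2\chi\log u-w)\na\chi\big)\\
&+\int\p_t\chi\,u\big(2\chi(\log u-1)-w\big).
\end{align*}
Where $u\le1$, we have $u(1+\log^2u)\le Cu^{1-\beta}$, and $\int_{B_1}u^{1-\beta}\le C\mathcal N$. With Lemma \ref{lem:P}, this gives $\mathcal F(0)\ge-C\mathcal N$. Also $\mathcal F(-\kappa^2)=0$. By Young's inequality,
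\begin{equation}\label{F1}
D(\rho_1)+\tau\iint|\p_tw|^2\le\frac14D(\rho_2)+C\Lambda^2\mathcal N+C_1\Lambda^2\kappa^{-2}\iint_{Q^\kappa_{\rho'}}u\log^2u.
\end{equation}

{\bf Step 2.} The entropy term\smallskip

Fix $t$, and let $V=\int_0^1e^{-\alpha s}e^{s\Delta}u(t-\tau s)ds$ and $f=ue^{-V}$. Then $0\le V\le CP$, and \eqref{far1} gives $|\na f|\le|j|+CMu$. Put $d(t)=\int_{B_{\rho_2}}|j|^2/u$. Sobolev's inequality, which is uniform by (D1), yields
\[
\|f\|_{L^{\frac n{n-1}}(B_{\rho'})}\le C\Lambda(d+M^2a).
\]
Interpolating with $\|f\|_{L^1(B_1)}\le CMa$, we obtain
\[
\int_{B_{\rho'}}f^{1+\frac1{3n}}\le C\Lambda(M^2a)^{\frac23}(d+M^2a)^{\frac13}.
\]
Where $0\le\log u\le6nV$, we have $u\log^2u\le CuP^2$. Where $\log u>6nV$, we have $u\le f^{6n/(6n-1)}$, so $u\log^2u\le Cf^{1+1/(3n)}$. Young's inequality now gives
\[
C_1\Lambda^2\kappa^{-2}\int_{B_{\rho'}}u\log^2u\le\frac14d(t)+C\Lambda^5\kappa^{-3}\mathcal N.
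\]
The time interval has length at most $\kappa^2$, so \eqref{F1} becomes
\begin{equation}\label{F2}
D(\rho_1)+\tau\iint|\p_tw|^2\le\frac12D(\rho_2)+C\Lambda^5\kappa^{-1}\mathcal N.
\end{equation}
Since $u$ is smooth and positive, $D(1)<\infty$, and Lemma \ref{lem:iter} gives \eqref{D}.

For $\kappa=1$, apply \eqref{F2} with $\chi=\chi_0$, $\rho_1=\frac12$, $\rho_2=\frac34$ to bound $\tau\iint|\p_tw|^2$. On $Q_{1/2}$, \eqref{comm} gives $|u\na w-\na u|\le|j|^2/u+CuP$. Together with \eqref{w1} and Lemma \ref{lem:P}, this proves \eqref{J}.\endproof
\medskip

Let $\kappa=1$, let $w$ be the local potential of $\chi_0$, and introduce the stress tensor
\[
S=\na w\otimes\na w-\tfrac12\big(|\na w|^2+w^2\big)I.
\]
By \eqref{weq}, $u\na w=\tau\p_tw\na w-\operatorname{div}S$ on $Q_{1/2}$. So for $-\frac14\le t\le0$, and every Lipschitz field $X$ that is tangent to $\p\Om$ and vanishes for $|x|\ge\frac12$,
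\begin{equation}\label{stress}
\int u\na w\cdot X=\int S:\na X+\tau\int\p_tw\,\na w\cdot X.
\end{equation}
There is no boundary term, because $\p_\nu w=X\cdot\nu=0$.\medskip

\no{\bf Proof of Theorem \ref{thm:eps}.}\medskip

{\bf Step 1.} Decay of the scaled mass\smallskip

We claim that there are $\theta\in(0,\frac18]$ and $K_1$, independent of $M$, such that $\varepsilon=M^{-K_1}$ has the following property. If $r\le\varepsilon R$, $R\le\rho_0(t_0)$, and $A(\rho,z_0)\le\varepsilon$ for $r\le\rho\le R$, then
\begin{equation}\label{decay}
A(\theta r,z_0)\le\tfrac12A(r,z_0).
\end{equation}
Rescale $Q_r(z_0)$ to $Q_1$ and take $\kappa=1$. Then $A(1)=C_0Ma$ and $\la\le C\varepsilon^{1/n}$. By \eqref{far2}, used with the radii $\frac12$ and $\varepsilon^{-1}$, and by \eqref{w2},
\begin{equation}\label{drift}
|\na v-\na w|\le CM(\varepsilon+\la^{\frac12})\quad\text{on }Q_{1/4}.
\end{equation}
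Proposition \ref{prop:dep} states that $\iint_{Q_{1/4}}|\na w|^2\le CM^3a\la^\sigma$. With \eqref{w1}, \eqref{J} and the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{small}
\iint_{Q_{1/4}}\big(|S|+\tau|\p_tw||\na w|\big)\le CM^3a\la^{\sigma/4}.
\end{equation}

Let $t_1\in[-\theta^2,0]$, let $\eta$ be a Neumann cut-off of $Q_{1/4}$, and set
\[
\phi(x,t)=\eta(x,t)H(\theta^2+t_1-t,x,0),\qquad t\le t_1.
\]
Then $\p_\nu\phi=0$. By \eqref{H1} and \eqref{H2},
\[
|\p_t\phi+\Delta\phi|\le C,\qquad|\na\phi|+|\na^2\phi|\le C\theta^{-n-2},\qquad\phi(\cdot,t_1)\ge c\theta^{-n}\ \text{ on }B_\theta.
\]
Integrate \eqref{weak} up to $t_1$. Using \eqref{stress} with $X=\na\phi$, then \eqref{drift} and \eqref{small}, we obtain
\[
A(\theta)\le C_2\big(\theta^2+\theta^{-n}M^2\varepsilon^{\frac\sigma{4n}}\big)A(1).
\]
Choose $\theta$ with $C_2\theta^2\le\frac14$, and then $K_1$ large. This proves \eqref{decay}.\medskip

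{\bf Step 2.} Iteration\smallskip

Assume $A(R,z_0)\le\varepsilon(\theta\varepsilon/2)^{n-2}$, which holds if $K$ is large. Let $R'=R/2$ and $z=(x,t)\in\overline{Q_{R'}(z_0)}$. Then $R'\le\rho_0(t)$, and $A(\rho,z)\le\varepsilon$ for $\theta\varepsilon R'\le\rho\le R'$. By \eqref{decay} and induction on $k\ge0$, we have $A(\rho,z)\le2^{-k}\varepsilon$ for $\theta^{k+1}\varepsilon R'\le\rho\le\theta^k\varepsilon R'$. Defining $\mu\in(0,1)$ by $\theta^\mu=\frac12$, we conclude that
\begin{equation}\label{morrey}
A(\rho,z)\le4(\rho/R)^\mu\qquad\text{for }0<\rho\le R/2.
\end{equation}

{\bf Step 3.} Pointwise bound\smallskip

Let $h(z)=R/2-\max\{|x-x_0|,\sqrt{t_0-t}\}$, and let $z_1=(x_1,t_1)$ maximize $h^2u$ over $\overline{Q_{R/2}(z_0)}$. Write $u(z_1)=\ell^{-2}$. Then $u(z_0)\le\ell^{-2}$. If $\ell>h(z_1)/2$, then $u(z_0)\le16R^{-2}$ and we are done.

Otherwise $u\le4\ell^{-2}$ on $Q_\ell(z_1)$. Apply \eqref{far2} at $z_1$, with both radii equal to $\ell$ and $\chi=1_{Q_\ell(z_1)}$. It gives $|\na v|\le CM/\ell$ on $Q_{\ell/2}(z_1)$. For $\rho\le\ell/2$, let $\eta$ be a Neumann cut-off of $Q_\rho(z_1)$, and let $\phi=\eta H(t_1-t,x,x_1)$. Then $|\p_t\phi+\Delta\phi|\le C\rho^{-n-2}$ and $\iint|\na\phi|\le C\rho$. So \eqref{weak} yields
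\[
\ell^{-2}=u(z_1)\le C\rho^{-2}A(\rho,z_1)+CM\rho\ell^{-3}.
\]
Take $\rho=c\ell/M$ with $c$ small, so that the last term is absorbed. By \eqref{morrey}, $1\le CM^2(\ell/R)^\mu$. Hence $u(z_0)\le\ell^{-2}\le M^KR^{-2}$.\endproof
\medskip

\no{\bf Proof of Theorem \ref{thm:eps2}.} Let $K_2$ be the constant of Theorem \ref{thm:eps}. For $\kappa\in(0,1]$ to be chosen, set $N=4n-4$, $R_k=4^{-k}R$ and $r=\kappa R_N$. Suppose that
\begin{equation}\label{slice}
t_0-r^2\le t_*\le t_0,\qquad R^{2-n}\int_{B_R(x_0)}u(x,t_*)\,dx\le\kappa^{n-1}.
\end{equation}
Let $a_k\le1$ be the number $a$ of \eqref{norm} for the cylinder $Q_{R_k}(z_0)$ and this $\kappa$.

For $k<N$, rescale $Q_{R_k}(z_0)$ to $Q_1$. By \eqref{D},
\[
\iint_{Q^\kappa_{1/2}}|j|\le C(\kappa^2Ma_k)^{\frac12}(\kappa^{-1}M^3a_k^{1-\beta})^{\frac12}\le C\kappa^{\frac12}M^2a_k^{1-\beta}.
\]
Test $\p_tu=-\na\cdot j$ with a function of $x$ that equals $1$ on $B_{1/4}$ and $0$ outside $B_{1/2}$. Integrating between the rescaled time $t_*$ and any $t\in[-\kappa^2/16,0]$, we obtain
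\[
a_{k+1}\le C\kappa^{n-1}+C\kappa^{\frac12}Ma_k^{1-\beta}.
\]
Since $N\beta\le1$, induction gives $a_k\le CM^k\kappa^{k/4}$ for $0\le k\le N$. The cylinder $Q_r(z_0)$ lies in $B_{R_N}(x_0)\times[t_0-\kappa^2R_N^2,t_0]$, so
\[
A(r,z_0)\le\kappa^{2-n}C_0Ma_N\le CM^{N+1}\kappa.
\]
Choose $\kappa=M^{-K_3}$ so that the right side is at most $M^{-K_2}$. Theorem \ref{thm:eps} gives $u(z_0)\le M^{K_2}r^{-2}$. For $K$ large, the hypothesis of the theorem implies \eqref{slice}, and $M^{K_2}r^{-2}\le M^KR^{-2}$.\endproof

\subsection{Application to singularities with bounded weak norm}

By Remark \ref{rem}, blow-up does occur with a bounded $X_{p,\infty}$ norm. We show that every such singularity carries, at all scales, the mass of a multiple of $|x-x_*|^{-2}$. This is an averaged form of the lower bound in \cite{SW}, without symmetry or monotonicity. We call $x_*$ a blow-up point if $u$ is unbounded near $(x_*,T)$.

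\begin{Theorem}\label{thm:weak}
Let $T<\infty$, and assume \eqref{hyp} with the same $M$ for all $t_0<T$. Then there are at least one and at most $CM^{(K+1)p}$ blow-up points in $\overline\Om$. At each of them,
\begin{equation}\label{conc}
\int_{B_R(x_*)}u(x,t)\,dx\ge M^{-K}R^{n-2}\qquad\text{if }0<M^K(T-t)\le R^2<\rho_0(T)^2.
\end{equation}
Moreover, for $1\le q<\infty$,
\[
\liminf_{t\to T}\ |\log(T-t)|^{-1/q}\|u(t)\|_{X_{p,q}}\ge cM^{-K}.
\]
\end{Theorem}

\no{\bf Proof.} Let $u(x_k,t_k)\to\infty$, so that $t_k\to T$. Fix $t$ and $R$ as in \eqref{conc}. For large $k$, Theorem \ref{thm:eps2} at $(x_k,t_k)$, with $t_*=t$, gives $\int_{B_R(x_k)}u(t)>M^{-K}R^{n-2}$. Since $u(t)\in L^1$, the sequence $x_k$ is bounded. So a blow-up point exists, and \eqref{conc} follows by letting $k\to\infty$.

Given $N$ blow-up points, take $R$ so small that their balls are disjoint, and $t$ close to $T$. Then \eqref{lower} and \eqref{conc} give $cN^{1/p}M^{-K}\le M$. The last assertion follows by integrating \eqref{lower} over the scales in \eqref{conc}.\endproof

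\section{Appendix}

It remains to improve the bound $\int|\na w|^2\le CM^2a$ by a power of $\la$, on average in time. The proof uses only Lemma \ref{lem:w}, Lemma \ref{lem:free} and \eqref{stress}.

\begin{Proposition}\label{prop:dep}
Assume \eqref{hyp}. In the rescaled setting \eqref{norm} with $\kappa=1$, the local potential of $\chi_0$ satisfies
\[
\iint_{Q_{1/4}}|\na w|^2\le CM^3a\la^\sigma.
\]
\end{Proposition}

\no{\bf Proof.} Fix $t\in[-\frac14,0]$. Let $J=J(t)$ be as in \eqref{J} and $E$ as in Lemma \ref{lem:w}. Let $0\le\zeta(x)\le1$ be a fixed cut-off, equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$.\medskip

{\bf Step 1.} A Pohozaev inequality\smallskip

Let $y=\Psi(x)$ be the chart in (D1). For each $i$, the $y_i$-projection of $\Psi(E\cap B_1)$ lies in a finite union $I_i$ of open intervals with $|I_i|\le C\la^{1/2}$. Define
\[
h_i(s)=\int_0^s1_{I_i},\qquad X=\zeta\,(D\Psi)^{-1}\big(h_1(y_1),\dots,h_n(y_n)\big)^{\top},
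\]
and $F=\{x\in B_1:y_i\in I_i\text{ for some }i\}$. Then $|X|\le C\la^{1/2}$ and $|F|\le C\la^{1/2}$. The field $X$ is Lipschitz. It is tangent to $\p\Om$, because $X\cdot\na y_n=\zeta h_n(y_n)$ vanishes for $y_n=0$. Almost everywhere,
\[
\na X=\zeta Z+O(\la^{\frac12}),\qquad Z=(D\Psi)^{-1}\operatorname{diag}\big(1_{I_i}(y_i)\big)D\Psi.
\]
The matrix $Z$ is bounded, equals $I$ on $E\cap B_1$, and vanishes outside $F$.

Adding $-\int\na u\cdot X=\int u\operatorname{div}X$ to \eqref{stress}, we get
\[
\int\big(u\operatorname{div}X+S:\na X\big)=\int\big(u\na w-\na u-\tau\p_tw\na w\big)\cdot X\ge-C\la^{\frac12}J.
\]
On $E\cap B_1$, we have $S:Z=\operatorname{tr}S\le-\frac{n-2}2|\na w|^2$. Outside $E$, we use \eqref{w1} and \eqref{w3}. Since $n\ge3$, it follows that
\begin{equation}\label{A1}
\int\zeta|\na w|^2\le C\int_F\zeta u+CM^2a\la^\sigma+C\la^{\frac12}J.
\end{equation}

{\bf Step 2.} The depth of the wells\smallskip

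Multiplying \eqref{weq} by $\zeta w$ gives
\[
\int\zeta uw=\int\zeta|\na w|^2+\int w\big(\na w\cdot\na\zeta+\zeta w+\tau\zeta\p_tw\big).
\]
By Young's inequality and \eqref{w1}, the last integral is at most
\[
C\la^{-\frac12}\int w^2+C\la^{\frac12}J\le C\la^{\frac12}(M^2a+J).
\]
Combining this with \eqref{A1}, we find a constant $C_3$, independent of $M$, such that
\begin{equation}\label{A2}
\int\zeta|\na w|^2+\int\zeta uw\le C_3\int_F\zeta u+CM^2a\la^\sigma+C\la^{\frac12}J.
\end{equation}

{\bf Step 3.} Escape of the mass\smallskip

Let $f=ue^{-w}$. Since $w\ge0$, we have $f\le u$ and $|\na f|\le|u\na w-\na u|$. By the H\"older and Sobolev inequalities,
\[
\int_F\zeta f\le|F|^{\frac1n}\|\zeta f\|_{L^{\frac n{n-1}}}\le C\la^{\frac1{2n}}J.
\]
Separating the cases $w\le C_3$ and $w>C_3$, we see that $C_3u\le C_3e^{C_3}f+uw$. Insert this in \eqref{A2} and cancel $\int\zeta uw$. The result is
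\[
\int\zeta|\na w|^2\le CM^2a\la^\sigma+C\la^{\frac1{2n}}J(t).
\]
Finally, integrate in $t$. By \eqref{J}, $\int J\,dt\le CM^3a\la^{-\sigma/2}$. Since $\frac1{2n}-\frac\sigma2\ge\sigma$, the proposition follows.\endproof

\end{document}
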